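\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\area}{\operatorname{area}}
\newcommand{\dinv}{\operatorname{dinv}}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\ii}{\mathrm i}

\title{Dominant Shi regions and Stanton's unimodality conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the area statistic on Dyck paths of length $2n$ has a unimodal distribution for all sufficiently large $n$. This settles a conjecture of Stanton from 1990 up to finitely many cases. The same holds for the coheight statistic on the dominant Shi regions of all but finitely many irreducible root systems. In large rank the distribution is even log-concave, except among its last few terms, and we determine exactly where log-concavity first fails.

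\medskip\noindent\textbf{R\'esum\'e.}
Nous montrons que l'aire des chemins de Dyck de longueur $2n$ suit une loi unimodale pour tout $n$ assez grand, ce qui \'etablit une conjecture de Stanton \`a un nombre fini de cas pr\`es. Il en va de m\^eme pour la cohauteur des r\'egions de Shi dominantes en grand rang. La loi est alors log-concave, sauf en ses derniers termes.

\medskip\noindent\textbf{Keywords:} Dyck paths, Shi arrangement, area statistic, unimodality, log-concavity
\end{abstract}

\section{Introduction and Motivation}

The $q$-Catalan number of \citet{CR} records the common distribution of two statistics on the set $\mathcal D_n$ of Dyck paths with $2n$ steps:
\[
C_n(q)=\sum_{\pi\in\mathcal D_n}q^{\area(\pi)}=\sum_{\pi\in\mathcal D_n}q^{\dinv(\pi)}.
\]
The second equality is explained by the zeta map \citep{Hag}, and there is now even a bijection that exchanges the two statistics \citep{BHLY}. Read backwards, the coefficients of $C_n(q)$ count the partitions inside the staircase $(n-1,\dots,2,1)$ by size, so they are the even Betti numbers of a Schubert variety. For $n=6$ they are
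\[
1,\ 5,\ 10,\ 14,\ 17,\ 16,\ 16,\ 14,\ 11,\ 9,\ 7,\ 5,\ 3,\ 2,\ 1,\ 1.
\]
\citet{Sta} discovered that the analogous sequence for the shape $(8,8,4,4)$ is not unimodal, and conjectured that it is unimodal for every staircase. To our knowledge this has not been proved for infinitely many $n$. The sequence is neither symmetric nor log-concave, which rules out the usual arguments by $\mathfrak{sl}_2$ or by real zeros.

\smallskip
Dyck paths encode the \emph{dominant Shi regions} of type $A_{n-1}$, and area is the type $A$ case of the \emph{coheight} statistic, which exists for any irreducible crystallographic root system $\Phi$. Let $r_k$ be the number of dominant regions of coheight $k$, and let $d=|\Phi^+|$. These numbers arise in the search for $q,t$-Catalan numbers of other types \citep{Stu,Obl}. In type $C_n$ they count ballot paths by area and, by the zeta map of \citet{ST}, all lattice paths in an $n\times n$ square by $\dinv$.

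Our main result (Theorem~\ref{main}) is that \emph{the sequence $r_0,\dots,r_d$ is unimodal for all but finitely many $\Phi$}. In particular Stanton's conjecture holds for all large $n$. More precisely, in large rank we have
\[
r_k^2\ge r_{k-1}r_{k+1}\qquad\text{for}\quad 1\le k\le
\begin{cases}d-26&\text{in type }A,\\ d-33&\text{in types }B,C,D,\end{cases}
\]
and the inequality fails for the next value of $k$. The proof uses compactness and gives no explicit bound on the rank. Thus finitely many cases of the conjecture are left open.

\smallskip
Two kinds of partial results were known. In type $A$ a theorem of \citet{BE} shows that $r_k$ is weakly decreasing for $k\ge d/2$. This is far from the peak, which lies at $k\asymp n^{3/2}$. On that scale the area converges to the area under a Brownian excursion \citep{Tak}, and local limit theorems are available \citep{DKW}. They determine $r_k$ up to a factor $1+o(1)$, whereas near the peak we have to detect a relative difference of order $n^{-3}$. For shifted shapes, which govern types $B$ and $C$, unimodality can also fail \citep{SZ}.

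We weight each path by $q^{\area}$, choosing $q$ so that $k$ becomes a typical value, and then prove a local limit theorem for second differences. This strategy goes back to \citet{OR}, and \citet{MPP} used a similar one for partitions in a rectangle. The new difficulty is the wall at height zero, whose influence has to be controlled for all $q$ at once. For $q<1$ we use the length scale $(1-q)^{-2/3}$ known from the work of \citet{HV} on area-weighted walks, and an expansion in quasi-powers in the sense of \citet{Hwa}.

\smallskip
In Section~\ref{sec:def} we describe lattice path models for the classical types and collect some standard inequalities. In Section~\ref{sec:lim} we find the limit laws of the area of a weighted path. In Section~\ref{sec:uni} we bound its characteristic function and deduce the main results.

\section{Definitions and Preliminaries}\label{sec:def}

\subsection{Dominant Shi regions}

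The Shi arrangement of $\Phi$ consists of the hyperplanes $\langle x,\alpha\rangle\in\{0,1\}$ for $\alpha\in\Phi^+$. To a region in the dominant chamber attach the set of positive roots $\alpha$ with $\langle x,\alpha\rangle<1$ on the region. This is a bijection onto the set of order ideals of the root poset \citep{Shi}, and the \emph{coheight} of the region is the size of its ideal. Hence $r_k$ is the number of order ideals with $k$ elements. We write
\[
Z(q)=\sum_{k=0}^d r_kq^k .
\]
Since we are concerned with large rank, we assume that $\Phi$ has type $A_{n-1}$, $B_n$, $C_n$ or $D_n$.

\subsection{Lattice paths}

A \emph{walk} of length $N$ is a sequence of integers $h=(h_0,\dots,h_N)$ with $h_i-h_{i-1}=\pm1$. According to this sign the $i$-th step is an \emph{up step} or a \emph{down step}. Set
\[
\area(h)=\sum_{i=1}^N\lfloor h_i/2\rfloor .
\]
Turning the $i$-th step from down to up increases the area by $N+1-i$. We call $N+1-i$ the \emph{value} of the step. A walk with prescribed $h_0$ and $h_N$ is a \emph{bridge}. A nonnegative walk with $h_0=0$ is a \emph{ballot path}, and it is a \emph{Dyck path} if also $h_N=0$.

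It is well known that the ideals of type $A_{n-1}$ correspond to the Dyck paths of length $N=2n$, and those of type $C_n$ to the ballot paths of length $N=2n$, with size corresponding to area \citep{ST}. The root posets of types $B_n$ and $C_n$ are isomorphic. In these types we give every path the \emph{multiplicity} $\omega(h)=1$.

In type $D_n$ we use the ballot paths of length $N=2n-1$. Such a path has at least $n$ up steps. Set $\omega(h)=2$ if the $n$-th up step is followed by a down step, and $\omega(h)=1$ otherwise. For example if $n=2$ then the paths $UDU$, $UUD$ and $UUU$ have areas $0,1,2$ and multiplicities $1,2,1$.

\begin{proposition}
In every classical type we have $Z(q)=\sum_h\omega(h)q^{\area(h)}$.
\end{proposition}

\begin{proof}
Only type $D_n$ needs an argument. The positive roots are $e_i\pm e_l$ with $i<l$. An ideal meets $\{e_i-e_l:l<n\}$ in an ideal of type $A_{n-2}$. This is a Dyck path of length $2n-2$ ending with exactly $j$ down steps, where $j-1$ is the number of roots $e_i-e_{n-1}$ in the ideal. Suppose that the ideal contains $a$ roots $e_i-e_n$, $b$ roots $e_i+e_n$, and $y_t$ roots $e_i+e_{n-t}$ for $t\ge1$. The conditions on these numbers are that $a,b\le j$, and that $(y_1,y_2,\dots)$ is a partition into distinct parts smaller than $\min(a,b)$, padded with zeros.

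Replace the last $j$ steps of the Dyck path by $j+1$ steps, among which the up steps are those of values $\max(a,b)+1,\ \min(a,b),\ y_1,\ y_2,\dots$, omitting zeros. The area grows by $a+b+\sum y_t$. Every ballot path of length $2n-1$ arises in this way, and it determines the ideal up to exchanging $a$ and $b$. Finally $a\neq b$ if and only if $\omega=2$.
\end{proof}

In type $D_n$ let $\rho$ be the number of steps after the $n$-th up step. That step ends at height $\rho+1$, so the remaining steps are unconstrained.

Let $p(k)$ be the number of partitions of $k$, and $p^*(k)$ the number of those with distinct parts.

\begin{lemma}\label{ends}
We have $r_{d-k}\le 2p(k)$, and $Z(q)\le2(1-q)^{-N}$ for $0\le q<1$. If $k$ is fixed and $n\to\infty$ then $r_k\sim n^k/k!$, and eventually $r_{d-k}=p(k)$ in type $A$ and $r_{d-k}=p^*(k)$ in the other types.
\end{lemma}

\begin{proof}
A Dyck path of area $d-k$ is a partition of $k$ inside the staircase. A ballot path of area $d-k$ is determined by the values of its down steps, which are distinct and have sum $k$. For large $n$ all such partitions occur, with multiplicity one. The bound on $Z(q)$ holds because a path is determined by the $N$ nonnegative integers $\lfloor h_i/2\rfloor$. Lastly, any $k$ simple roots form an ideal, and the other ideals of size $k$ contain fewer than $k$ simple roots, so there are $O(n^{k-1})$ of them.
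\end{proof}

\subsection{Tilted measures}

A finite set of walks \emph{with tilt $\lambda$} is the probability space in which $h$ has probability proportional to $e^{\lambda\area(h)}$. Walks of a given length whose starting heights have a given parity form a distributive lattice under pointwise minimum and maximum, and $\area(h\wedge h')+\area(h\vee h')=\area(h)+\area(h')$. We use the following standard facts.

\begin{itemize}
\item[(F1)] Suppose that $\lambda\le\lambda'$, and that $h\wedge h'\in\mathcal W$ and $h\vee h'\in\mathcal W'$ whenever $h\in\mathcal W$ and $h'\in\mathcal W'$. Then every increasing event is at least as likely in $\mathcal W'$ with tilt $\lambda'$ as in $\mathcal W$ with tilt $\lambda$ \citep{Hol}. In a sublattice with any tilt, increasing events are positively correlated \citep{FKG}.

\item[(F2)] Consider all walks of length $L$ with a given start, or all bridges of length $L$ with given ends. Up to a constant the area is the sum of the values of the up steps. Hence the uniform measure $\PP_0$ satisfies $\EE_0\,e^{t(\area-\EE_0\area)}\le e^{t^2L^3/8}$ \citep{Hoe}. If $|\lambda|\le L^{-3/2}$, then Cauchy--Schwarz gives $\PP_\lambda(E)\le2\PP_0(E)^{1/2}$ and $\PP_0(E)\le2\PP_\lambda(E)^{1/2}$ for every event $E$.

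\item[(F3)] By the reflection principle, a uniform bridge of length $L$ from $a\ge0$ to $b\ge0$ takes a negative value with probability
\[
\binom{L}{(L+a+b+2)/2}\bigg/\binom{L}{(L+b-a)/2}\le \exp\Big(-\frac{(a+1)(b+1)}{L+1}\Big).
\]

\item[(F4)] If $G$ is holomorphic and has no zeros on the disc $|z-z_0|\le R$, and $|G|\le e^B|G(z_0)|$ there, then $(\log G)^{(j)}=O_j(BR^{-j})$ for $j\ge1$ and $|z-z_0|\le R/2$. This follows from the inequalities of Borel--Carath\'eodory and Cauchy.
\end{itemize}

We call a probability measure $\nu$ on $\mathbb R$ \emph{strongly log-concave} if $e^{cy^2}\nu(dy)$ is a log-concave measure for some $c>0$. Gaussian measures and point masses are examples. For fixed $c$ the property is preserved by weak limits. If such a measure has a $C^2$ density $f$, then
\begin{equation}\label{strict}
f'(y)^2-f(y)f''(y)>0\qquad\text{whenever }f(y)>0 .
\end{equation}

\section{The area of a tilted path}\label{sec:lim}

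Fix a classical type, a sequence of ranks tending to infinity, and a real number $\lambda=\lambda_N$ for each of them. Put $q=e^\lambda$. Let $\PP$ be the measure on paths proportional to $\omega(h)q^{\area(h)}$, and let $X$ be the area, so that
\[
\PP(X=k)=\frac{r_kq^k}{Z(q)},\qquad \varphi(\theta):=\EE\, e^{\ii\theta X}=\frac{Z(qe^{\ii\theta})}{Z(q)} .
\]
If $q<1$ we set $\eta=1-\sqrt q$ and $\xi=\eta^{-2/3}\ge1$. We consider sequences of three kinds, and attach to each a length $\ell$ and a scale $\sigma$. Both tend to infinity.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{llll}
regime & conditions & $\ell$ & $\sigma^2$\\ \hline
low & $q<1$, $q$ converges, $Nq/\xi\to\infty$ & $N$ & $Nq\xi^2$\\
central & $N^{3/2}\lambda$ converges in $\mathbb R$ & $N$ & $N^3$\\
high & $\lambda\to0$, $N^{3/2}\lambda\to+\infty$, $N\lambda$ converges in $[0,\infty]$ & $\min(N,1/\lambda)$ & $\ell^3$
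\end{tabular}
\end{center}

From now on $c$ and $C$ denote positive constants that may change from line to line and may depend on the sequence. All estimates are meant for large $N$. This section is devoted to the following result.

\begin{proposition}\label{limit}
In each regime there are a subsequence and real numbers $b_N$ such that $(X-b_N)/\sigma$ converges in distribution to a strongly log-concave law.
\end{proposition}

\subsection{The low regime}

For $|s|<1$ let $T_s$ be the operator on square-summable functions on $\{0,1,2,\dots\}$ whose nonzero entries are $T_s(x,x+1)=T_s(x+1,x)=s^x$. It is compact, analytic in $s$, and of norm at most $2$. It counts paths by area, because $\min(h_{i-1},h_i)=\lfloor h_{i-1}/2\rfloor+\lfloor h_i/2\rfloor$ and therefore
\begin{equation}\label{twice}
2\area(h)=\sum_{i=1}^N\min(h_{i-1},h_i)+\lfloor h_N/2\rfloor .
\end{equation}
Put $s_0=\sqrt q=1-\eta$ and $T=T_{s_0}$. The largest eigenvalue $\mu$ of $T$ is simple and has a positive unit eigenvector $\psi$. The spectrum is symmetric, and $(-1)^x\psi(x)$ is an eigenvector for $-\mu$. In particular each parity class carries half of the mass of $\psi^2$.

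\begin{lemma}\label{spec}
The following hold uniformly in $0<q<1$.
\begin{itemize}
\item[(i)] We have $\mu\ge2e^{-C/\xi}$.
\item[(ii)] All eigenvalues other than $\pm\mu$ have absolute value at most $\mu e^{-c/\xi}$.
\item[(iii)] We have $\psi(0)\ge c\xi^{-3/4}$, and $\sum_x s_0^{\lfloor x/2\rfloor}\psi(x)\ge c\xi^{1/4}$ when $x$ runs over either parity class.
\end{itemize}
\end{lemma}

\begin{proof}
(i) For bounded $\xi$ use $\mu\ge1$. For large $\xi$ restrict $T$ to the first $m=\lceil\sqrt\xi\rceil$ coordinates, which gives $\mu\ge2s_0^m\cos(\pi/(m+1))$.

(ii) Let $m=\lfloor c_0\sqrt\xi\rfloor$ and delete row and column $m$ of $T$. What remains is the direct sum of $s_0^{m+1}T$ and a possibly empty matrix of norm at most $2\cos(\pi/(m+1))$. By the min-max principle the larger of the two norms bounds the second eigenvalue of $T$. The first norm is at most $\mu e^{-c_0/\xi}$. By (i) the second is at most $\mu e^{-1/\xi}$ if $c_0$ is small.

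(iii) The numbers $\psi(0)$ and $\psi(1)=\mu\psi(0)$ are positive and continuous in $s_0\in[0,1)$, so we may assume that $\xi$ is large. We have
\[
\mu=2\sum_x s_0^x\,\psi(x)\psi(x+1)\le\sum_x s_0^x\big(\psi(x)^2+\psi(x+1)^2\big).
\]
On the right the coefficient of $\psi(x)^2$ is at most $2$. For fixed $A$ and large $\xi$ it is at most $2-A/\xi$ when $x>A\sqrt\xi$. By (i) we can thus choose $A$ such that these $x$ carry at most a quarter of the mass of $\psi^2$.

The function $y(x)=s_0^{x/2}\psi(x)$, with $y(-1)=0$, satisfies $y(x+1)+y(x-1)=\mu s_0^{1/2-x}y(x)$. For $x\le A\sqrt\xi$ the coefficient is at most $2\cosh\beta$, where $\beta=C/\sqrt\xi$. Induction gives $y(x+1)/y(x)\le\sinh((x+2)\beta)/\sinh((x+1)\beta)$, and hence $\psi(x)\le C\sqrt\xi\,\psi(0)$ in this range. It follows that $3/4\le C\xi^{3/2}\psi(0)^2$.

Finally, with $L=\lceil\xi\rceil$ we have $\psi(x)\le\mu^{-L}\|T^L\delta_x\|\le\mu^{-L}\binom{2L}{L}^{1/2}\le C\xi^{-1/4}$. Each parity class carries mass at least $1/4$ on $[0,A\sqrt\xi]$, where $s_0^x\ge c$. This proves the last claim.
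\end{proof}

Put $L=2\lceil\xi\rceil$ and write $N=L_0+(M+1)L$ with $L\le L_0<2L$. In the low regime $M\asymp N/\xi\to\infty$.

\begin{lemma}\label{zerofree}
In the low regime $Z(q)\ge c\xi^{-3/2}\mu^N$. Moreover $0<|Z(z)|\le e^{CM}Z(q)$ for $|z-q|\le c\eta$.
\end{lemma}

\begin{proof}
We work with functions on the integers $x\ge0$ that have the parity of $N$, and with the bilinear pairing $(f,g)=\sum_x f(x)g(x)$. For $|s-s_0|\le\eta/2$ set
\[
K_s=\mu^{-L}T_s^L,\qquad u_s=\mu^{-L_0}T_s^{L_0}\delta_0 .
\]
By Lemma~\ref{spec}(i) we have $\|K_s\|\le C$. Since $\|T_s^{L_0}\delta_0\|^2$ is at most the $L_0$-th Catalan number, we also have $\|u_s\|\le C\xi^{-3/4}$.

Cut the last $(M+1)L$ steps of a path into blocks of length $L$, numbered $0,\dots,M$ from the end. We claim that
\begin{equation}\label{expand}
Z(s^2)=\mu^N\sum_{j=0}^M\big(K_s^{M-j}u_s,\,v_s^{(j)}\big),
\end{equation}
where the vectors $v_s^{(j)}$ are analytic in $s$, nonnegative at $s_0$, and satisfy
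\begin{equation}\label{vbound}
\|v_s^{(j)}\|\le C^{j+1}e^{-j^2/2}\,w,\qquad (\psi,v_{s_0}^{(0)})\ge cw .
\end{equation}
Here $w=\xi^{-3/4}$ in type $A$, and $w=\xi^{1/4}$ otherwise.

In type $A$ take $v_s^{(0)}=\mu^{-L}T_s^L\delta_0$. In types $B$ and $C$ replace $\delta_0$ by the function $s^{\lfloor x/2\rfloor}$. In these types $v_s^{(j)}=0$ for $j\ge1$, and (\ref{expand}) follows from (\ref{twice}).

In type $D$ start with the vector $v_s^{(0)}$ just defined, which counts every path once. For a walk that makes up the last $j+1$ blocks, let $W$ be its contribution to the right side of (\ref{twice}). The $n$-th up step is the up step $i$ with $i+h_i=2n$, and it lies in one of the blocks since $n>L_0$. Add to $v_s^{(j)}(x)$ the sum of $\mu^{-(j+1)L}s^W$ over the nonnegative walks starting at height $x$ for which this step lies in block $j$ and is followed by a down step. Then (\ref{expand}) holds.

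The second inequality in (\ref{vbound}) follows from Lemma~\ref{spec}(iii). In type $A$ the first is proved as for $u_s$. In the other types, every walk counted by $v_s^{(j)}(x)$ has $W\ge j^2L^2/2$. Indeed, if $j\ge1$ then $\rho\ge jL$ and $W\ge\rho+(\rho-1)+\dots+1$. Also $W\ge\sum_{i=1}^L(x+S_i-1)$, where $S_i$ is the sum of the first $i$ steps of the walk. As $|s|\le e^{-\eta/2}$, averaging these two bounds gives
\[
|v_s^{(j)}(x)|\le C^{j+1}e^{-\eta j^2L^2/8}\,e^{-\eta Lx/4}\ \EE_0\exp\Big(-\frac\eta4\sum_{i=1}^L(S_i-1)\Big),
\]
where $\EE_0$ refers to simple random walk. The expectation is at most $\exp(\eta L/4+\eta^2L^3/32)\le C$. Since $\eta L^2\ge4$ and $\eta L\ge2\xi^{-1/2}$, this proves (\ref{vbound}).

By Lemma~\ref{spec}(ii), the self-adjoint operator $K_{s_0}$ has the simple eigenvalue $1$, and the rest of its spectrum lies in $[0,1-c]$. Cauchy's inequality gives $\|K_s-K_{s_0}\|\le C|s-s_0|/\eta$ for $|s-s_0|\le\eta/4$. Integrating the resolvent around the two parts of the spectrum, we find a constant $\gamma<1$ such that
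\[
K_s^m=\Lambda_s^m\,\Pi_s+O(\gamma^m)\qquad\text{for }|s-s_0|\le c\eta\text{ and }m\ge0 .
\]
Here the eigenvalue $\Lambda_s$ and the rank one projection $\Pi_s$ are analytic, $\sqrt\gamma\le|\Lambda_s|\le2$, and $\|\Pi_s\|\le2$. Substituting in (\ref{expand}) yields
\[
Z(s^2)=w\xi^{-3/4}\mu^N\Lambda_s^M\big(g(s)+O(\gamma^{M/2})\big),\qquad
g(s)=\frac{\xi^{3/4}}{w}\sum_{j=0}^M\Lambda_s^{-j}\big(\Pi_su_s,v_s^{(j)}\big).
\]
By (\ref{vbound}) we have $|g|\le C$. At $s_0$ all terms of $g$ are nonnegative, and the first is $2\xi^{3/4}w^{-1}\psi(0)(\psi,v_{s_0}^{(0)})\ge c$. By Cauchy's inequality, $|g|\ge c$ on a smaller disc $|s-s_0|\le c\eta$. This proves the lemma with $z=s^2$ and $s$ in that disc.

It remains to pass from $z$ to $s$. The square root $s$ of $z$ with $\operatorname{Re}s\ge0$ satisfies $|s-s_0|\le\min(|z-q|/s_0,\,|z-q|^{1/2})$. As $\max(s_0,\eta)\ge1/2$, it lies in the disc when $|z-q|/\eta$ is small enough.
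\end{proof}

\begin{proof}[Proof of Proposition~\ref{limit} in the low regime]
Note that $\sigma^2\asymp Mq\eta^{-2}$ and $\sigma\eta=(Nq/\xi)^{1/2}\to\infty$. By Lemma~\ref{zerofree} and (F4) we have $(\log Z)^{(j)}=O(M\eta^{-j})$ within distance $c\eta$ of $q$. Hence for $|\theta|\le c\eta$ the chain rule gives
\[
(\log\varphi)''(\theta)=O(Mq\eta^{-2})=O(\sigma^2),\qquad (\log\varphi)'''(\theta)=O(Mq\eta^{-3})=o(\sigma^3).
\]
By Taylor's formula, $(X-\EE X)/\sigma$ converges along a subsequence to a Gaussian, possibly of variance zero.
\end{proof}

\subsection{The central regime}

In this subsection and the next we ignore the multiplicity $\omega$. It is restored in Section~\ref{sec:D}.

\begin{proof}[Proof of Proposition~\ref{limit} in the central regime]
A uniform Dyck path, rescaled by $N$ in time and by $\sqrt N$ in space, converges to the Brownian excursion \citep{Kai}. A uniform ballot path converges in the same way to the Brownian meander \citep{Igl}. So for $\lambda=0$ the variable $X/\sigma$ converges to half the integral of this process. Call its law $\nu$.

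We show that $\nu$ is strongly log-concave. The excursion and the meander are the weak limits, as $\varepsilon\downarrow0$, of a Brownian bridge and a Brownian motion $B$ conditioned on $B>-\varepsilon$ \citep{DIM}. Put $Y=\frac12\int_0^1B$ and write $B=Yg+B'$, where $g$ is a deterministic function and the Gaussian process $B'$ is independent of $Y$. The conditional density of $Y$ is proportional to its Gaussian density times the function $y\mapsto\Pr(yg+B'>-\varepsilon)$. This function is log-concave, since the condition is jointly convex in $y$ and $B'$, and Gaussian measures are log-concave \citep{Bor}. Now let $\varepsilon\downarrow0$.

To introduce the tilt we need uniform integrability. Let $H$ be the least even integer with $H\ge2\sqrt N$. By (F1) the uniform path is dominated by a uniform nonnegative walk that starts at $H$, and in type $A$ also ends at $H$. For such walks nonnegativity has probability at least $1/2$, by (F3) or by Kolmogorov's inequality. Thus (F2) shows that $\EE_0\,e^{tX/\sigma}$ is bounded for each fixed $t$. If $N^{3/2}\lambda\to\kappa$, it follows that the law of $X/\sigma$ converges to a multiple of $e^{\kappa y}\nu(dy)$, which is again strongly log-concave.
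\end{proof}

\subsection{The high regime}\label{sec:high}

Let $\PP^\circ$ be the measure with tilt $\lambda$ on all walks of length $N$ that start at $0$, and in type $A$ also end at $0$. Let $X^\circ$ be their area. Then $\PP$ is $\PP^\circ$ conditioned on nonnegativity. We shall see that this conditioning is invisible on the scale $\sigma$.

Set $N'=n$ in type $A$ and $N'=N$ otherwise. Let $Q$ be the law of a walk with $N'$ independent steps, in which the $i$-th step goes up with odds $q^{N'+1/2-i}$ in type $A$ and with odds $q^{N'+1-i}$ otherwise. For every event $E$ that depends on the first $N'$ steps we have
\begin{equation}\label{density}
\PP^\circ(E)\le C\,Q(E).
\end{equation}
Outside type $A$ this is clear, as $\PP^\circ=Q$. In type $A$, the first half of the walk and the reversed second half are independent $Q$-walks conditioned to end at the same height. If that height has law $\pi$ and variance $v$ under $Q$, then (\ref{density}) holds with the constant $\max\pi/\sum_x\pi(x)^2$. This is bounded, because $\max\pi\le C(1+v)^{-1/2}$ by Fourier inversion, while $\sum_x\pi(x)^2\ge c(1+v)^{-1/2}$ by the inequalities of Chebyshev and Cauchy--Schwarz.

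\begin{proof}[Proof of Proposition~\ref{limit} in the high regime]
The sum $G(z)=\sum_he^{-z(d-\area(h))}$ over the unconstrained walks equals
\[
\prod_{j=1}^n\frac{1-e^{-(n+j)z}}{1-e^{-jz}}\quad\text{in type }A,\qquad \prod_{j=1}^N(1+e^{-jz})\quad\text{otherwise}.
\]
Its zeros are purely imaginary and have modulus at least $\pi/N$. So there are none in the disc $|z-\lambda|\le1/(2\ell)$. In this disc $|G(z)|\le e^{C\ell}G(\lambda)$. If $\ell=N$ this holds since $0\le d-\area\le N^2$. If $\ell=1/\lambda$ it holds since $G(\lambda)\ge1$ and $|G(z)|\le\prod_{j\ge1}(1-e^{-j\lambda/2})^{-1}\le e^{C/\lambda}$.

By (F4), the second and third derivatives of $\log G$ are $O(\ell^3)=O(\sigma^2)$ and $O(\ell^4)=o(\sigma^3)$ for $|z-\lambda|\le1/(4\ell)$. Hence $(X^\circ-\EE X^\circ)/\sigma$ converges along a subsequence to a Gaussian, possibly of variance zero.

Put $a=\lambda N'/2$. Under $Q$ the steps $i\le N'/2$ go up with odds at least $e^a$, so $e^{-ah_i}$ is a supermartingale in this range. For $N'/2\le i\le N'$ the mean of $h_i$ is at least $cN\min(1,a)$, which is of larger order than $\sqrt N$. Optional stopping and Kolmogorov's inequality give
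\begin{equation}\label{dip}
Q(\min h<-H)\le e^{-a(H+1)}+o(1)\qquad\text{for all integers }H\ge0 .
\end{equation}
If $N\lambda\to\infty$ take $H=0$. Otherwise $\ell\asymp N$, and we take even integers $H$ with $aH\to\infty$ and $H=o(\sqrt N)$. In both cases $NH=o(\sigma)$. By (\ref{density}) and (\ref{dip}), applied to both halves in type $A$, we have $\PP^\circ(\min h\ge-H)\to1$.

By (F1) the variable $X$ stochastically dominates $X^\circ$. Comparing with the nonnegative walks whose prescribed ends are raised by $H$, we see that $X$ is in turn dominated by $X^\circ+NH/2$ conditioned on $\min h\ge-H$. So $(X-\EE X^\circ)/\sigma$ has the same Gaussian limit.
\end{proof}

\subsection{Type D}\label{sec:D}

It remains to show that the multiplicity $\omega$ does not change the limit law in the central and high regimes. Consider the measure without multiplicities. Let $h^*$ be the path obtained from $h$ by making the step after the $n$-th up step an up step, with $h^*=h$ if $\rho=0$. Since the last $\rho$ steps are unconstrained,
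\begin{equation}\label{cond}
\EE(\omega\mid h^*)=1+\frac1{1+q^\rho}\qquad\text{if }\rho\ge1 .
\end{equation}
The event $\rho=0$ means $h_{N-1}=0$. Its probability is $O(1/N)$ for $\lambda=0$, and no larger for $\lambda>0$ by (F1). For $\lambda<0$ in the central regime the tilt has bounded density. So $\rho\ge1$ with probability tending to $1$.

We claim that (\ref{cond}) converges in probability to a constant. This is clear if $N\lambda\to0$. Otherwise, by (\ref{dip}) with $H=0$, our measure is $Q$ conditioned on an event of probability at least $c$. The law of large numbers for the number of up steps then shows that $\rho/N$ converges in probability to a positive constant. Thus $q^\rho$ converges in probability in $(1,\infty]$, and the claim follows.

Consequently, weighting by $\omega$ changes the law of $h^*$ by $o(1)$ in total variation. If $N\lambda$ is bounded then $|\area(h^*)-\area(h)|\le N=o(\sigma)$. If $N\lambda\to\infty$ then $q^\rho\to\infty$, so $h^*=h$ with probability tending to $1$ under either measure. This completes the proof of Proposition~\ref{limit}.\qed

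\section{Log-concavity and unimodality}\label{sec:uni}

\subsection{Nonnegative bridges}

A limit law says nothing about individual coefficients. To reach those we show that $\varphi$ decays quickly, by cutting the path into bridges. Call a bridge of length $L$ from $a$ to $b$ \emph{steep} if $|a-b|>2L/3$. The point of the next lemma is that it holds however close the ends are to the wall.

\begin{lemma}\label{block}
Let $a,b\ge0$ with $|a-b|\le2L/3$ and $a-b\equiv L\pmod 2$. Let $\chi$ be the characteristic function of the area of a nonnegative bridge of length $L$ from $a$ to $b$ with tilt $\lambda$.
\begin{itemize}
\item[(i)] If $L\ge4$ and $q=e^\lambda\le2$, then $|\chi(\theta)|\le1-c_L\,q\,\theta^2$ for $|\theta|\le\pi$, where $c_L>0$ depends only on $L$.
\item[(ii)] There are absolute constants $L_1$ and $c$ such that $|\chi(\theta)|\le1-c\,\theta^2L^3$ whenever $L\ge L_1$, $-L^{-3/2}\le\lambda\le L^{-1}$ and $|\theta|\le L^{-3/2}$.
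\end{itemize}
\end{lemma}

\begin{proof}
(i) The highest bridge has an interior peak of height at least $2$, so it is not the only nonnegative bridge. Hence the lowest one has a valley, and raising this valley adds one to the area. These two bridges have probabilities at least $c_L$ and $c_Lq$, which implies the claim.

(ii) For every positive integer $j$ we have $1-\cos jx\le j^2(1-\cos x)$, and so $1-|\chi(j\theta)|^2\le j^2(1-|\chi(\theta)|^2)$. It therefore suffices to prove $|\chi(\theta)|\le1-c$ for $1/2\le|\theta|L^{3/2}\le1$.

Put $m=\lfloor L/24\rfloor$ and condition on the first $m$ and the last $m$ steps. The whole bridge has at least $L/6$ steps of each kind. So the middle part, of length $L'=L-2m$, has at least $L/12$ steps of each kind.

First drop the condition that the middle part be nonnegative. Transposing two of its steps changes the probability of a bridge by a factor of at most $e^{|\lambda|L}\le e$. Hence the probabilities that step $i$ goes up and step $j$ goes down agree, over all pairs $i\ne j$, up to a factor $e^2$. Their average is at least $1/144$, so each is at least $c$.

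Now let $D=\lfloor L'/2\rfloor$, pair step $i$ with step $i+D$ for $i\le D$, and let $R$ be the number of pairs with one step of each kind. We have shown that $\EE R\ge cL$. Condition on the number of up steps in every pair. Then the $R$ mixed pairs are independent, and each adds $D$ or $0$ to the area, with odds $e^{\lambda D}\asymp1$. As $|\theta|D\asymp L^{-1/2}$, each contributes a factor of modulus at most $e^{-c/L}$. So the characteristic function of the unconstrained middle part has modulus at most $\EE\,e^{-cR/L}\le1-c_1$, where $c_1>0$ is absolute.

Next let $E$ be the event that $h_m$ and $h_{L-m}$ are both at least $A\sqrt L$. For a large absolute constant $A$, on $E$ the unconstrained middle part takes a negative value with probability at most $c_1/4$. This follows from (F3) for $\lambda=0$, and then from (F1) for $\lambda>0$ and from (F2) for $\lambda<0$. Thus on $E$ the characteristic function of the nonnegative middle part has modulus at most $1-c_1/2$. It follows that $|\chi(\theta)|\le1-c_1\Pr(E)/2$.

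It remains to bound $\Pr(E)$ from below. For the uniform unconstrained bridge, $h_m$ and $h_{L-m}$ are affine functions of hypergeometric variables. They have nonnegative means and variances at least $cL$. By the central limit theorem for the hypergeometric law, each exceeds $A\sqrt L$ with probability at least $c$ once $L\ge L_1$. By positive correlation $E$ has probability at least $c^2$. A positive lower bound survives the tilt, by (F1) or (F2), and it survives the conditioning on nonnegativity, by (F1).
\end{proof}

\subsection{A local limit theorem}

\begin{proposition}\label{decay}
In each regime we have $|\varphi(\theta)|\le C\exp(-c|\sigma\theta|^{2/3})$ for $|\theta|\le\pi$.
\end{proposition}

\begin{proof}
Choose $B$ consecutive blocks of $L$ steps, and condition on all heights except those at the interior times of the blocks. In type $D$ this determines which blocks contain the $n$-th up step and its successor. We condition on these blocks too, which fixes $\omega$. The remaining blocks are independent nonnegative bridges with tilt $\lambda$. Let $S$ be the event that at least $B/2$ blocks are steep. If $|\chi(\theta)|\le1-\delta$ for all bridges of length $L$ that are not steep, then
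\begin{equation}\label{master}
|\varphi(\theta)|\le\PP(S)+(1-\delta)^{B/2-2}.
\end{equation}

Suppose first that we are in the low regime and $\lim q<1$. Then $\sigma^2\asymp Nq$. Take $L$ fixed and $B=\lfloor N/L\rfloor$. A steep nonnegative block has area at least $cL^2$, so $\PP(S)\le2^{N+1}q^{cNL}\le e^{-N}$ if $L$ is large enough. Lemma~\ref{block}(i) and (\ref{master}) give $|\varphi(\theta)|\le e^{-N}+e^{-cNq\theta^2}$, which suffices.

In all other cases $\lambda\to0$. We compare $\PP$ with a law $Q$ that has independent steps. In the high regime take the law of Section~\ref{sec:high}. Otherwise take simple random walk, and put $N'=N$. For every event $E$ that depends on the first $N'$ steps,
\begin{equation}\label{compare}
\PP(E)\le e^{o(\ell)}Q(E).
\end{equation}
In the low regime this holds because $\xi\to\infty$ and $\xi\le N$, so that $Z(q)\ge2^Ne^{-o(N)}$ by Lemmas~\ref{spec} and~\ref{zerofree}. In the central regime it holds because $q^{\area}=e^{O(\sqrt N)}$ and $Z(1)\ge c\,2^NN^{-3/2}$. In the high regime it follows from (\ref{density}). Indeed $\PP^\circ(\min h\ge0)$ tends to $1$ if $N\lambda\to\infty$, and otherwise $\ell\asymp N$ and this probability is at least $1/(N+1)$ by (F1).

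Put $L^*=\ell/40$ if $\lambda\ge0$, and $L^*=\min(\ell/40,|\lambda|^{-2/3})$ if $\lambda<0$. In each case $L^*\to\infty$ and $\sigma^2\asymp\ell(L^*)^2$. Let $L_1\le L\le L^*$, and place as many blocks of length $L$ as possible in the last $\lfloor\ell/2\rfloor$ of the first $N'$ steps. Then $B/2-2\ge c\ell/L$. Under $Q$ these steps have means in $[0,1/4]$, so by Hoeffding's inequality a block is steep with probability at most $2e^{-L/12}$. After enlarging the integer $L_1$ we obtain
\[
Q(S)\le2^B(2e^{-L/12})^{B/2}\le e^{-c\ell},
\]
and (\ref{compare}) gives $\PP(S)\le e^{-c\ell}$, uniformly in $L$.

If $|\theta|\le L_1^{-3/2}$, take $L=\lfloor\min(L^*,|\theta|^{-2/3})\rfloor$ and apply Lemma~\ref{block}(ii). Otherwise take $L=L_1$ and apply Lemma~\ref{block}(i). Either way (\ref{master}) becomes
\[
|\varphi(\theta)|\le e^{-c\ell}+\exp\big(-c\min(\sigma^2\theta^2,\ \ell|\theta|^{2/3})\big).
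\]
Since $\ell\ge c\sigma^{2/3}$, the proposition follows.
\end{proof}

\begin{proposition}\label{local}
The limit law in Proposition~\ref{limit} has a $C^2$ density $f$. Let $k=k_N$ be integers such that $(k-b_N)/\sigma\to y$ along the subsequence, and write $\pi_j=\PP(X=k+j)$. Then
\[
\sigma^2(\pi_1-\pi_0)\to f'(y),\qquad \sigma^4(\pi_0^2-\pi_{-1}\pi_1)\to f'(y)^2-f(y)f''(y).
\]
\end{proposition}

\begin{proof}
By Proposition~\ref{decay} the characteristic function of the limit is $O(\exp(-c|t|^{2/3}))$, so the density exists and is smooth. Fourier inversion gives
\[
\pi_j=\frac1{2\pi\sigma}\int_{-\pi\sigma}^{\pi\sigma}\varphi(t/\sigma)\,e^{-\ii tk/\sigma}e^{-\ii tj/\sigma}\,dt .
\]
Taking a difference in $j$ multiplies the integrand by a factor that is asymptotic to $-\ii t/\sigma$ and has modulus at most $|t|/\sigma$. By Proposition~\ref{decay} dominated convergence applies. Hence $\sigma\pi_0\to f(y)$, both $\sigma^2(\pi_1-\pi_0)$ and $\sigma^2(\pi_0-\pi_{-1})$ tend to $f'(y)$, and $\sigma^3(\pi_1-2\pi_0+\pi_{-1})\to f''(y)$. Now use
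\[
\pi_0^2-\pi_{-1}\pi_1=(\pi_1-\pi_0)(\pi_0-\pi_{-1})-\pi_0(\pi_1-2\pi_0+\pi_{-1}).\qedhere
\]
\end{proof}

\subsection{The main theorems}

Our first theorem holds in every rank.

\begin{theorem}\label{bulk}
There is an absolute constant $K$ such that, for every irreducible crystallographic root system, $r_k^2>r_{k-1}r_{k+1}$ whenever $K\le k\le d-K$.
\end{theorem}

\begin{proof}
Otherwise there is a sequence of root systems of one classical type, with indices $k$ such that $k\to\infty$, $d-k\to\infty$ and $r_k^2\le r_{k-1}r_{k+1}$. As $\lambda$ runs through $\mathbb R$, the probability $\PP(X\le k)$ moves continuously from $1$ to $0$. Choose $\lambda$ such that it equals $1/2$. Pass to a subsequence along which $\lambda$, $N\lambda$, $N^{3/2}\lambda$ and $Nq$ converge in $[-\infty,\infty]$.

If $\lim\lambda>0$, then $\PP(X=d-j)\le2p(j)q^{-j}$ by Lemma~\ref{ends}. So $d-X$ is tight, contrary to $d-k\to\infty$. If $Nq$ is bounded, then so is $\EE\,2^X\le Z(2q)\le2(1-2q)^{-N}$, contrary to $k\to\infty$. Thus $\lim\lambda\le0$ and $Nq\to\infty$.

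If $N^{3/2}\lambda$ has a finite limit we are in the central regime, and if it tends to $+\infty$ we are in the high regime. If it tends to $-\infty$ we are in the low regime. For in that case either $\xi$ is bounded, or $q\to1$ and $\xi\asymp|\lambda|^{-2/3}=o(N)$.

By Propositions~\ref{limit} and~\ref{local}, along a further subsequence $(X-b_N)/\sigma$ converges to a strongly log-concave law with a $C^2$ density $f$. The set where $f>0$ is an interval, so the law has a unique median $y$, and $f(y)>0$. Our choice of $\lambda$ forces $(k-b_N)/\sigma\to y$. Proposition~\ref{local} and (\ref{strict}) now give
\[
\frac{\sigma^4q^{2k}}{Z(q)^2}\,\big(r_k^2-r_{k-1}r_{k+1}\big)\longrightarrow f'(y)^2-f(y)f''(y)>0,
\]
a contradiction.
\end{proof}

Let $x_*$ be the mode of the area under the standard Brownian excursion in type $A$, and under the standard Brownian meander in the other types. It is unique, since these laws are strongly log-concave and have continuous densities. We can now prove our main result.

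\begin{theorem}\label{main}
Let $\Phi$ have type $A_{n-1}$, $B_n$, $C_n$ or $D_n$, with $n$ sufficiently large.
\begin{itemize}
\item[(i)] The sequence $r_0,r_1,\dots,r_d$ is unimodal.
\item[(ii)] We have $r_k^2\ge r_{k-1}r_{k+1}$ for $1\le k\le d-26$ in type $A$, and for $1\le k\le d-33$ in types $B$, $C$ and $D$. The inequality fails for $k=d-25$ and $k=d-32$, respectively.
\item[(iii)] Every $k$ that maximises $r_k$ satisfies $k=(\sqrt2\,x_*+o(1))\,n^{3/2}$.
\end{itemize}
\end{theorem}

\begin{proof}
Take $K\ge33$ in Theorem~\ref{bulk}. For fixed $k\ge1$, Lemma~\ref{ends} gives $r_k^2/(r_{k-1}r_{k+1})\to(k+1)/k>1$. Hence for large $n$ the positive sequence $r_0,\dots,r_{d-K+1}$ is log-concave, and so unimodal. By the same lemma $r_{d-j}$ equals $p(j)$ or $p^*(j)$ for all $j\le K$. Both functions are weakly increasing, so $r_{d-K}\ge\dots\ge r_d$. This proves (i).

For (ii) it remains to consider $k>d-K$. We have $p(j)^2\ge p(j-1)p(j+1)$ for $j\ge26$ \citep{Nic,DP}, and $p^*(j)^2\ge p^*(j-1)p^*(j+1)$ for $j\ge33$ \citep{DJ}. On the other hand
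\[
p(25)^2=1958^2<1575\cdot2436=p(24)p(26),\qquad p^*(32)^2=390^2<340\cdot448=p^*(31)p^*(33).
\]

For (iii) take $\lambda=0$. Then $X/N^{3/2}$ converges along the whole sequence, and the limit density $f$ has mode $x_*/2$. Let $\varepsilon>0$ be small. Then $f'(x_*/2-\varepsilon)>0>f'(x_*/2+\varepsilon)$. By Proposition~\ref{local} the sequence $r_k$ strictly increases at $k=\lfloor(x_*/2-\varepsilon)N^{3/2}\rfloor$ and strictly decreases at $k=\lfloor(x_*/2+\varepsilon)N^{3/2}\rfloor$. By (i) all its maxima lie in between, and $N\sim2n$.
\end{proof}

In type $A$, part (i) is Stanton's conjecture for all large $n$. In type $C$ it says that the partitions with distinct parts inside the shifted shape $(2n-1,2n-3,\dots,1)$ have a unimodal generating function for all large $n$. Applying the zeta maps of types $A$ and $C$, we conclude that Theorem~\ref{main} also holds for the $\dinv$ statistic on Dyck paths and on lattice paths in a square.

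\end{document}
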